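\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\bfC}{{\mathbf C}}
\newcommand{\bfR}{{\mathbf R}}
\newcommand{\CP}{{\mathbf{CP}}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\cO}{{\mathcal O}}

\title{Eigenvalue pinching and the Cheeger constant of K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Starting from the correspondence between first eigenfunctions and holomorphic vector fields, in the form given by Futaki and Zhang \cite{FZ}, we study compact K\"ahler $n$-folds with $\Ric(\omega)\ge\omega$. We first prove the conjecture of Chu, Wang and Zhang \cite{CWZ}: if the eigenvalue $\lambda_{n^2+3}$ is close to $1$, then the manifold is biholomorphic and Gromov-Hausdorff close to $\CP^n$. We also find the optimal index, $n^2+1$, at which pinching prevents collapse. We then show that the Cheeger constant is at least $1$ in every dimension, with equality exactly when the manifold splits off a unit $2$-sphere.
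\end{abstract}

\maketitle

\section{Introduction}

In their work on coupled Sasaki-Ricci solitons, Futaki and Zhang \cite[Theorems 1.2 and 3.3]{FZ}, extending \cite{Futaki}, derive an eigenvalue estimate from an integral formula for $|\nabla''\nabla''u|^2$. They identify the functions attaining equality, under the Poisson bracket, with a Lie algebra of holomorphic vector fields, and they use these functions as a normalized moment map. In this paper we apply this idea to two problems in K\"ahler comparison geometry.

Let $(M,g,J,\omega)$ be a compact connected K\"ahler manifold of complex dimension $n\ge2$ with
\begin{equation}\label{ric}
\Ric(\omega)\ge\omega .
\end{equation}
We write $dV$ for the Riemannian measure normalized to total mass $1$, $\Delta$ for the Riemannian Laplacian, and $\Box=\frac12\Delta$. The positive eigenvalues $\lambda_1\le\lambda_2\le\cdots$ of $-\Box$ satisfy $\lambda_1\ge1$. Let $\omega_{FS}$ be the Fubini-Study form with $\Ric(\omega_{FS})=\omega_{FS}$. For this metric the eigenvalue $1$ has multiplicity $n^2+2n$.

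Chu, Wang and Zhang proved that $\lambda_{n^2+3}=1$ characterizes $(\CP^n,\omega_{FS})$, and conjectured the following K\"ahler counterpart of the sphere theorem of Petersen \cite{Petersen} and Aubry \cite{Aubry}, see \cite[Conjecture 1.8]{CWZ}.

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is $\delta=\delta(n,\varepsilon)>0$ with the following property. If $(M,\omega)$ satisfies \eqref{ric} and $\lambda_{n^2+3}<1+\delta$, then $M$ is biholomorphic to $\CP^n$ and
$$d_{GH}\big((M,\omega),(\CP^n,\omega_{FS})\big)<\varepsilon .$$
\end{theorem}
\noindent
The index is optimal because of $\CP^{n-1}\times\CP^1$. In \cite{CWZ} the conclusion was obtained for K\"ahler-Einstein metrics, and more generally for $\omega\in2\pi c_1(M)$ with $\Ric(\omega)\ge(1-\delta)\omega$. In those cases the volume is bounded below for cohomological reasons. It was left open there whether the volume can collapse in general. The next theorem answers this question.

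\begin{theorem}\label{noncollapse}
There is $\delta=\delta(n)>0$ such that the following hold for every $(M,\omega)$ satisfying \eqref{ric}.
\begin{enumerate}
\item[(1)] $\lambda_{n^2+2n+1}\ge1+\delta$.
\item[(2)] If $\lambda_{n^2+1}<1+\delta$, then $\int_M\omega^n\ge\delta$.
\end{enumerate}
\end{theorem}
\noindent
Part (2) is false with $\lambda_{n^2}$ in place of $\lambda_{n^2+1}$, see Remark \ref{example}.

To prove these theorems we take a limit of the Poisson brackets of eigenfunctions, instead of a limit of the manifolds. This produces a compact Lie algebra even when the manifolds collapse and carry no holomorphic vector fields. The main step is a unique continuation property, Proposition \ref{UC}, whose proof uses approximate projections in the spirit of Uhlenbeck and Yau \cite{UY}. The eigenfunctions then give an approximate moment map to an adjoint orbit. As in \cite{Petersen}, a degree argument bounds the volume from below, and we conclude by the volume rigidity theorems of \cite{Zhang} and \cite{DSS}.

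The second problem is to find the isoperimetric form of the estimate $\lambda_1\ge1$. Recall that the Cheeger constant is
$$h(M)=\inf_\Omega\frac{\Area(\partial\Omega)}{\min\{\Vol(\Omega),\Vol(M\setminus\Omega)\}} .$$
Under \eqref{ric} the L\'evy-Gromov inequality \cite{Gromov} bounds $h(M)$ from below by the Cheeger constant of the round $S^{2n}$ with $\Ric=g$. This is $\sqrt3/2$ for $n=2$, and it tends to $\sqrt{2/\pi}$ as $n\to\infty$. We obtain the optimal bound from the following inequality.

\begin{theorem}\label{bobkov}
If $(M,\omega)$ satisfies \eqref{ric}, then every Lipschitz function $f:M\to[-1,1]$ satisfies
\begin{equation}\label{bob}
1-\Big(\int_Mf\,dV\Big)^2\le\int_M\sqrt{(1-f^2)^2+|\nabla f|^2}\ dV .
\end{equation}
\end{theorem}

\begin{theorem}\label{cheeger}
If $(M,\omega)$ satisfies \eqref{ric}, then $h(M)\ge1$. Equality holds if and only if $M$ is the K\"ahler product of the unit sphere $(\CP^1,\omega_{FS})$ and another K\"ahler manifold.
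\end{theorem}
\noindent
Expanding \eqref{bob} at $f=0$ gives back $\lambda_1\ge1$. Inequalities of this shape go back to Bobkov \cite{Bobkov}, see also \cite{BL}, and \cite{BH} for a quadratic profile. For products of round spheres the Cheeger constant is known from the work of Barthe \cite{Barthe}.

The closest earlier results under \eqref{ric} that we know are the non-sharp K\"ahler improvements of Sobolev inequalities by Baudoin and Munteanu \cite{BM} and by Chakraborty, Wang and Wu \cite{CWW}. The simultaneous use of weighted formulas for $\nabla''\nabla''u$ and $\nabla'\nabla''u$ comes from \cite{Munteanu} and \cite{BM}. We apply them to the solution of an auxiliary equation involving $|\nabla u|$, a device used for Riemannian bands in \cite{HKKZ}. We do not determine the optimal isoperimetric bound at volume fractions other than $1/2$.

The plan of the paper is the following. Section 2 collects the Bochner formulas and the known results that we need. In section 3 we construct the limit Lie algebra and prove unique continuation. Theorems \ref{main} and \ref{noncollapse} are proved in section 4. Section 5, which does not depend on sections 3 and 4, contains the proofs of Theorems \ref{bobkov} and \ref{cheeger}. An elementary verification is postponed to section 6.

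\section{Bochner formulas on a K\"ahler manifold}

We use the convention $\omega=g(J\cdot,\cdot)$. For a real function $u$, regard $S=\nabla^2u$ as a symmetric endomorphism and put $S^\pm=\frac12(S\mp JSJ)$. Then $S^+$ commutes with $J$ and has trace $2\Box u$, while $S^-$ anticommutes with $J$. The tensor $S^-$ is the real form of $\nabla''\nabla''u$.

\begin{lemma}\label{bochner}
The vector fields $Y^\pm=(\Box u)\nabla u-S^\pm\nabla u$ satisfy
$$\dv Y^+=2(\Box u)^2-|S^+|^2,\qquad \dv Y^-=2(\Box u)^2-|S^-|^2-\Ric(\nabla u,\nabla u).$$
\end{lemma}
\begin{proof}
The Ricci identity gives $\dv S=2\,d\Box u+\Ric(\nabla u,\cdot)$. Since $\sqrt{-1}\partial\bar\partial u$ is closed, $\dv S^+=d\Box u$. It remains to use $\dv(S^\pm\nabla u)=(\dv S^\pm)(\nabla u)+|S^\pm|^2$.
\end{proof}

In particular, if \eqref{ric} holds, $\Box u=-\lambda u$ and $\int u^2dV=1$, then
\begin{equation}\label{FZ}
\int_M|S^-|^2dV\le2\lambda(\lambda-1),\qquad\int_M|S^+|^2dV=2\lambda^2 .
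\end{equation}
The first formula is the untwisted form, for a single metric, of the computation in \cite[Theorem 3.3]{FZ}.

For a complex valued function $u$, put $V=\grad u=g^{i\bar j}u_{\bar j}\,\partial/\partial z^i$. The Ricci identity gives
\begin{equation}\label{cbochner}
\Box|V|^2=|\nabla'V|^2+|\nabla''V|^2+2\operatorname{Re}\langle\grad\Box u,V\rangle+R_{i\bar j}V^i\overline{V^j}.
\end{equation}

The following are standard consequences of \eqref{ric}. The positive constants depend only on $n$.
\begin{enumerate}
\item[(a)] $\lambda_k\ge c\,k^{1/n}$, see \cite{Gromov}.
\item[(b)] If $\Box u=-\lambda u$ with $\lambda\le2$ and $\int u^2dV=1$, then $|u|+|\nabla u|\le C$. This is Moser iteration with the Sobolev inequality of \cite{Ilias}.
\item[(c)] $\int|f-\int f\,dV|\,dV\le C\int|\nabla f|\,dV$, by the L\'evy-Gromov inequality.
\item[(d)] A ball of radius $r\le1$ has $dV$-measure at least $c\,r^{2n}$, by the Bishop-Gromov and Myers theorems.
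\end{enumerate}

Finally we recall the rigidity of almost maximal volume.

\begin{theorem}[Zhang and Liu \cite{Zhang}; Datar, Seshadri and Song \cite{DSS}]\label{volrigid}
For every $\varepsilon>0$ there is $\delta=\delta(n,\varepsilon)>0$ such that, if $(M,\omega)$ satisfies \eqref{ric} and $\int_M\omega^n\ge(1-\delta)\int_{\CP^n}\omega_{FS}^n$, then $M$ is biholomorphic to $\CP^n$ and $d_{GH}((M,\omega),(\CP^n,\omega_{FS}))<\varepsilon$.
\end{theorem}

\section{Poisson brackets of eigenfunctions}

Throughout sections 3 and 4, $(M_j,\omega_j)$ is a sequence of $n$-folds satisfying \eqref{ric} with $\lambda_1(M_j)\to1$. No lower bound on the volume is assumed. By (a), after passing to a subsequence there are an integer $d\ge1$ and $c_0>0$ such that
\begin{equation}\label{gap}
\lambda_d(M_j)\to1,\qquad\lambda_{d+1}(M_j)\ge1+c_0 .
\end{equation}
We pass to further subsequences without comment and usually omit the index $j$.

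Choose $L^2(dV)$-orthonormal real eigenfunctions $u_1,\dots,u_d$ for $\lambda_1,\dots,\lambda_d$. Let $\fg=\bfR^d$ with its standard inner product, and for $\xi\in\fg$ put
$$u_\xi=\sum_a\xi_au_a,\qquad X_\xi=J\nabla u_\xi .$$
The Poisson bracket is $\{u,v\}=(J\nabla u)v=\omega(J\nabla u,J\nabla v)$. The numbers $\int\{u_a,u_b\}u_c\,dV$ are bounded by (b). They are skew-symmetric in $a,b,c$, since Hamiltonian vector fields are divergence free. We may assume that they converge to numbers $c_{abc}$, and we put $[e_a,e_b]=\sum_cc_{abc}e_c$.

\begin{proposition}\label{lie}
For $\xi,\eta\in\fg$ we have $\|\{u_\xi,u_\eta\}-u_{[\xi,\eta]}\|_{W^{1,2}}\to0$. Moreover $\fg$ is a Lie algebra, and its inner product is invariant.
\end{proposition}
\begin{proof}
Put $X=J\nabla u_a$ and $v=Xu_b$. Let $r$ be the component of $v$ orthogonal to $1,u_1,\dots,u_d$, and note that $\int v\,dV=0$. Since $JS^+$ is skew-symmetric, $L_Xg=2g(JS^-\cdot,\cdot)$, where $S=\nabla^2u_a$. Hence $\|L_Xg\|_{L^2}\to0$ by \eqref{FZ}. We have
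$$0=\int X\langle\nabla u_b,\nabla r\rangle\,dV=\int\big(\langle\nabla v,\nabla r\rangle+\langle\nabla u_b,\nabla(Xr)\rangle-(L_Xg)(\nabla u_b,\nabla r)\big)dV .$$
The first term gives $\int|\nabla r|^2dV$. The second gives
$$2\lambda_b\int u_b\,Xr\,dV=-2\lambda_b\int vr\,dV=-2\lambda_b\int r^2dV .$$
Since $\int|\nabla r|^2dV\ge2\lambda_{d+1}\int r^2dV$, we obtain from (b)
$$\Big(1-\frac{\lambda_b}{\lambda_{d+1}}\Big)\|\nabla r\|_{L^2}\le C\|L_Xg\|_{L^2}\to0 .$$
By \eqref{gap}, $r\to0$ in $W^{1,2}$, which proves the first assertion.

Using (b) again, we get $\{\{u_\xi,u_\eta\},u_\zeta\}-u_{[[\xi,\eta],\zeta]}\to0$ in $L^2$. So the Jacobi identity passes to the limit. The inner product is invariant because $c_{abc}$ is skew-symmetric.
\end{proof}

Therefore
\begin{equation}\label{decomp}
\fg=\mathfrak z\oplus\fg_1\oplus\cdots\oplus\fg_p ,
\end{equation}
where $\mathfrak z$ is the center and the $\fg_i$ are compact simple ideals. We think of
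$$\mu_j=(u_1,\dots,u_d):M_j\to\fg$$
as an approximate moment map, and we take a limit of its $1$-jets as follows.

A unitary frame at $x\in M_j$ identifies $(T_xM_j,\omega_j)$ with $(\bfC^n,\omega_0)$. It determines a pair
$$(\alpha,L)\in\fg\times\operatorname{Hom}_{\bfR}(\fg,\bfC^n),\qquad\alpha=\mu_j(x),\quad L\xi=X_\xi(x).$$
Let $\nu_j$ be the distribution of this pair, when $x$ is distributed according to $dV$ and the frame according to Haar measure. By (b) the supports of the $\nu_j$ lie in a fixed compact set, so we may assume that $\nu_j$ converges weakly to a probability measure $\nu$.

The differential $d\mu_j$ corresponds to the map $L^\sharp:\bfC^n\to\fg$ given by $\langle L^\sharp v,\eta\rangle=\omega_0(v,L\eta)$. By Proposition \ref{lie}, on $\supp\nu$ we have
\begin{equation}\label{KKS}
\omega_0(L\xi,L\eta)=\langle\alpha,[\xi,\eta]\rangle,\qquad\text{that is,}\qquad L^\sharp L\xi=[\alpha,\xi].
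\end{equation}

The next proposition is a substitute for the fact that an effective torus action is free at generic points.

\begin{proposition}\label{UC}
\begin{enumerate}
\item[(1)] If $\mathfrak a\subset\fg$ is an abelian subalgebra, then $L|_{\mathfrak a}$ is injective $\nu$-almost everywhere.
\item[(2)] If $0\ne\xi\in\fg$, then $\langle\alpha,\xi\rangle\ne0$ $\nu$-almost everywhere.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $\xi_1,\dots,\xi_m$ be an orthonormal basis of $\mathfrak a$. Define $A:\bfC^m\to T^{1,0}M_j$ by $Ae_a=\grad u_{\xi_a}$. For $\varepsilon>0$ consider the Hermitian matrix valued functions
$$H=A^*A,\qquad B=(H+\varepsilon)^{-1},\qquad P=\varepsilon B .$$
Thus $0<P\le1$, and $P$ approximates the projection onto $\ker H$.

We first fix $\varepsilon$, and write $o(1)$ for terms tending to $0$ in $L^1(dV)$ as $j\to\infty$. The index $l$ refers to a unitary frame. By (b) and \eqref{FZ}, $A$ is uniformly bounded, $\nabla_lA$ is bounded in $L^2$, and $\nabla_{\bar l}A\to0$ in $L^2$. Hence
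\begin{equation}\label{dH}
\partial_lH-A^*\nabla_lA\to0\quad\text{in }L^2 .
\end{equation}
Applying \eqref{cbochner} to complex linear combinations of the $u_{\xi_a}$ gives the matrix inequality
$$\Box H\ge\sum_l(\nabla_lA)^*\nabla_lA-2H-o(1).$$
Together with \eqref{dH} and $\tr(BH)\le m$, this yields
\begin{align*}
\Box\log\det(H+\varepsilon)&=\tr(B\,\Box H)-\sum_l\tr\big(B(\partial_lH)^*B\,\partial_lH\big)\\
&\ge\sum_l\tr\big(B(\nabla_lA)^*(1-ABA^*)\nabla_lA\big)-2m-o(1).
\end{align*}
Since $1-ABA^*=\varepsilon(AA^*+\varepsilon)^{-1}$, the last sum equals $\sum_l|D_l|^2$, where
$$D_l=\varepsilon^{1/2}(AA^*+\varepsilon)^{-1/2}(\nabla_lA)B^{1/2}.$$
Integration gives a bound independent of $\varepsilon$:
\begin{equation}\label{Dbound}
\limsup_{j\to\infty}\int\sum_l|D_l|^2dV\le2m .
\end{equation}

Put $U=B^{1/2}A^*=A^*(AA^*+\varepsilon)^{-1/2}$, so that $UU^*=1-P$. By \eqref{dH},
$$\partial_lP=-\varepsilon B(\partial_lH)B=-UD_lP^{1/2}+o(1).$$
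Let $\psi=\tr(P(1-P))$. The operator norms of $U$ and $P^{1/2}$ are at most $1$, and those of $PU$ and $P^{1/2}(1-P)$ are at most $\psi^{1/2}$. Thus
\begin{equation}\label{two}
|P\,\partial_lP|\le\psi^{1/2}|D_l|+o(1),\qquad|(\partial_lP)(1-P)|\le\psi^{1/2}|D_l|+o(1).
\end{equation}

Now we use that $\mathfrak a$ is abelian. Denote the transpose by ${}^t$. The entries of $H-H^t$ are constant multiples of the brackets $\{u_{\xi_a},u_{\xi_b}\}$, so they tend to $0$ in $W^{1,2}$ by Proposition \ref{lie}. Hence $P-P^t\to0$ in $L^2$ and $\partial_l(P-P^t)=o(1)$, while $\partial_lP$ is bounded in $L^2$. Transposing the second inequality of \eqref{two}, we therefore get
$$|(1-P)\partial_lP|\le\psi^{1/2}|D_l|+o(1).$$
Adding the first inequality gives $|\partial_lP|\le2\psi^{1/2}|D_l|+o(1)$. The same bound holds for $\partial_{\bar l}P=(\partial_lP)^*$.

The quantities $H$, $P$ and $\psi$ are continuous functions of $L$. We apply (c) to the entries of $P$, use \eqref{Dbound}, and let $j\to\infty$. This gives
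$$\int\Big|P-\int P\,d\nu\Big|\,d\nu\le C(n,m)\Big(\int\psi\,d\nu\Big)^{1/2}.$$
As $\varepsilon\to0$, the function $\psi$ tends pointwise and boundedly to $0$, and $P$ tends to the orthogonal projection onto $\ker H$. So $\ker H$ equals a fixed subspace of $\bfC^m$ $\nu$-almost everywhere. This subspace is zero, because $\int H\,d\nu=\lim\int H\,dV$ is the identity matrix. This proves (1).

(2) Multiply $\Delta u_\xi$ by $t\arctan(u_\xi/t)$, where $t>0$, and integrate by parts. Letting $j\to\infty$, we obtain
$$\int\frac{t^2\,|L\xi|^2}{t^2+\langle\alpha,\xi\rangle^2}\,d\nu\le Ct .$$
Letting $t\to0$, we see that $L\xi=0$ almost everywhere on the set $\{\langle\alpha,\xi\rangle=0\}$. By (1) for $\mathfrak a=\bfR\xi$, this set has measure zero.
\end{proof}

\section{The moment map and the volume}

The adjoint orbit $\cO_\alpha\subset\fg$ of $\alpha$ is a flag manifold. Its Kirillov-Kostant-Souriau form
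$$\omega_{\cO}([\alpha,\xi],[\alpha,\eta])=\langle\alpha,[\xi,\eta]\rangle$$
is K\"ahler for a suitable invariant complex structure.

\begin{proposition}\label{count}
We have $d\le n^2+2n$. If $d\ge n^2+1$, then there is $(\alpha,L)\in\supp\nu$ with $\dim_{\bfC}\cO_\alpha=n$. If $d\ge n^2+3$, then moreover $\fg\cong\mathfrak{su}(n+1)$ and $\cO_\alpha\cong\CP^n$.
\end{proposition}
\begin{proof}
By Proposition \ref{UC} we can choose $(\alpha,L)\in\supp\nu$ such that $L|_{\mathfrak z}$ is injective and the component of $\alpha$ in each $\fg_i$ is non-zero. Let $n_i\ge1$ be the complex dimension of the orbit of this component, and put $n'=\sum n_i=\dim_{\bfC}\cO_\alpha$.

By \eqref{KKS}, the restriction of $\omega_0$ to $L(\fg)$ has rank $2n'$, and its kernel contains $L(\mathfrak z)$. So $L(\mathfrak z)$ is an isotropic subspace of the symplectic complement of a symplectic subspace of dimension $2n'$. Hence
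$$\dim\mathfrak z\le n-n' .$$
The simple algebra $\fg_i$ acts faithfully by holomorphic Killing fields on its orbit. Its isotropy algebra therefore embeds in $\mathfrak u(n_i)$, and $\dim\fg_i\le n_i^2+2n_i$. By \eqref{decomp},
$$d\le n+n'+\sum n_i^2\le n^2+2n .$$
If $n'\le n-1$, the middle expression is at most $n^2$. If $n'=n$ and $p\ge2$, it is at most $2n+(n-1)^2+1=n^2+2$. This proves the first two assertions, and shows that $\fg$ is simple when $d\ge n^2+3$.

For simple algebras, the dimension and the least complex dimension $n_0$ of a non-zero orbit are as follows.
$$\begin{array}{c|cccccccc}
&A_l&B_l,\,C_l\ (l\ge2)&D_l\ (l\ge4)&G_2&F_4&E_6&E_7&E_8\\\hline
\dim&l^2+2l&2l^2+l&2l^2-l&14&52&78&133&248\\
n_0&l&2l-1&2l-2&5&15&16&27&57
\end{array}$$
Outside type $A$ we have $d\le n_0^2+2\le n^2+2$. So if $d\ge n^2+3$, then $\fg$ is of type $A_l$ with $l\le n$, and necessarily $l=n$. The orbits of complex dimension $n$ in $\mathfrak{su}(n+1)$ are projective spaces.
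\end{proof}

\begin{proposition}\label{degree}
Suppose that $\cO=\cO_{\alpha_0}$ has complex dimension $n$ for some $(\alpha_0,L_0)\in\supp\nu$. Then for every $(\alpha,L)\in\supp\nu$ we have $\alpha\in\cO$, and $L^\sharp$ is a symplectic isomorphism from $\bfC^n$ onto $T_\alpha\cO$. Furthermore
$$\liminf_{j\to\infty}\int_{M_j}\omega_j^n\ge\int_\cO\omega_\cO^n>0 .$$
\end{proposition}
\begin{proof}
Let $(\alpha,L)\in\supp\nu$ satisfy $\dim_{\bfC}\cO_\alpha\ge n$. By \eqref{KKS}, $L$ is surjective, and $L^\sharp$ maps $\bfC^n$ symplectically onto $T_\alpha\cO_\alpha$. This applies whenever $\alpha$ lies in a small tubular neighborhood $\mathcal N$ of $\cO$, since the dimension of orbits is lower semicontinuous.

Choose a smooth $\operatorname{Ad}$-invariant function $\varphi$ with compact support in $\mathcal N$ and $\varphi^{-1}(1)=\cO$, for instance a function of the distance to $\cO$. Then $d\varphi_\alpha\circ L^\sharp=0$ on $\supp\nu$, so $\int|\nabla(\varphi\circ\mu_j)|\,dV\to0$. By (c), $\varphi(\alpha)$ is constant on $\supp\nu$. The constant is $\varphi(\alpha_0)=1$, and the first assertion follows.

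The maps $\mu_j$ are uniformly Lipschitz, so (d) now implies $\sup_{M_j}\operatorname{dist}(\mu_j,\cO)\to0$. For large $j$ we compose $\mu_j$ with the nearest point projection and obtain a smooth map $F_j:M_j\to\cO$. The ratio $F_j^*\omega_\cO^n/\omega_j^n$ is a fixed continuous function of $(\alpha,L)$, and it equals $1$ on $\supp\nu$. Therefore
$$\frac{\deg F_j\cdot\int_\cO\omega_\cO^n}{\int_{M_j}\omega_j^n}=\int_{M_j}\frac{F_j^*\omega_\cO^n}{\omega_j^n}\,dV\longrightarrow1 .$$
So the integer $\deg F_j$ is at least $1$ for large $j$, which gives the volume bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{noncollapse}]
If (1) fails for every $\delta$, there is a sequence with $d\ge n^2+2n+1$. This contradicts Proposition \ref{count}. If (2) fails for every $\delta$, there is a sequence with $d\ge n^2+1$ and $\int\omega_j^n\to0$. This contradicts Propositions \ref{count} and \ref{degree}.
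\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{volrigid}, it suffices to show that every sequence with $\lambda_{n^2+3}(M_j)\to1$ has a subsequence with $\liminf\int\omega_j^n\ge\int\omega_{FS}^n$. By Proposition \ref{count}, $\fg\cong\mathfrak{su}(n+1)$, and Proposition \ref{degree} applies to an orbit
$$(\cO,\omega_\cO)\cong(\CP^n,t\,\omega_{FS}),\qquad t>0 .$$
It remains to prove that $t\ge1$.

Since $\int|\mu_j|^2dV=d$, we have $|\alpha|^2=d$ on $\cO$. The coordinates $\alpha_1,\dots,\alpha_d$ restrict on $\cO$ to Hamiltonians of Killing fields with mean zero. They are thus first eigenfunctions of $-\Box$ for $t\,\omega_{FS}$, with eigenvalue $1/t$. Applying $\Delta$ to $|\alpha|^2=d$ gives $\sum_a|\nabla\alpha_a|^2=2d/t$. The Euclidean metric of $\fg$ induces on $\cO$ an $SU(n+1)$-invariant metric, which is a multiple of the K\"ahler metric $g_\cO$. Taking the trace, we find that it is $\frac d{nt}\,g_\cO$.

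On $\supp\nu$ the map $L^\sharp:\bfC^n\to(T_\alpha\cO,g_\cO)$ is symplectic, so it has determinant $1$. By the inequality of arithmetic and geometric means, its squared Hilbert-Schmidt norm is at least $2n$. Measured in the Euclidean metric of $\fg$, this says $|L^\sharp|^2\ge2d/t$. On the other hand
$$\int|L^\sharp|^2d\nu=\lim_{j\to\infty}\sum_{a=1}^d\int|\nabla u_a|^2dV=2d .$$
Hence $t\ge1$, and the proof is complete.
\end{proof}

\begin{remark}\label{example}
{\rm Put $\Theta_j(x)=1-x^2+j^{-1/2}(1-x^{2j})$ on $[-1,1]$, and let $\vartheta$ have period $4\pi/|\Theta_j'(1)|$. Then $dx^2/\Theta_j+\Theta_j\,d\vartheta^2$ is a smooth metric on $S^2$ with curvature $-\Theta_j''/2\ge1$. Its area tends to $0$, and the test function $x$ shows that $\lambda_1\to1$. The products of these spheres with $(\CP^{n-1},\omega_{FS})$ satisfy \eqref{ric} and $\lambda_{n^2}\to1$, and they collapse.}
\end{remark}

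\section{The Cheeger constant}

In this section $(M,\omega)$ is fixed and satisfies \eqref{ric}. We combine the two formulas of Lemma \ref{bochner} with weights depending on $w=|\nabla u|^2$. The weights are listed below, with $c=\sqrt{2-w}$ and $\rho=\sqrt w$. They are chosen so that no loss occurs for a hemisphere of $S^2$.
$$\renewcommand{\arraystretch}{2.1}
\begin{array}{c|c|c}
&0\le w\le1&w\ge1\\\hline
q,\quad s&\dfrac w{3c^2},\quad\dfrac{2w}{3c^4}&1-\dfrac2{3w},\quad\dfrac2{3w}\\
a_0,\quad a_1&-c,\quad-\dfrac1c&-\dfrac1\rho,\quad-\rho\\
k_0,\quad k_1&\dfrac{4-3w}{4c},\quad\dfrac{8-3w}{4c(4-w)}&\dfrac1{4\rho},\quad\dfrac\rho4+\dfrac1{6\rho}
\end{array}$$
All six functions are continuous, and $q,a_0,a_1$ are $C^1$. We have $s=wq'$, $q\ge0$ and $0\le s\le2/3$. Define $\theta=\theta(w)\in[0,\pi/2]$ by $\cos\theta=\max(1-w,0)$. Then
\begin{equation}\label{theta}
|a_0|\sqrt w=\sin\theta,\qquad w\ge1-\cos\theta .
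\end{equation}
Fix an exponent $p>2n$, so that $W^{2,p}(M)$ embeds compactly in $C^1(M)$.

\begin{lemma}\label{solve}
For every measurable $f:M\to[-1,1]$ there are $u\in W^{2,p}(M)$ and $\gamma\in\bfR$ such that
\begin{equation}\label{aux}
\Box u=f\,k_0(|\nabla u|^2)+\gamma\,k_1(|\nabla u|^2).
\end{equation}
\end{lemma}
\begin{proof}
The function $k_0$ is bounded, and $C^{-1}\le k_1\le C(1+\sqrt w)$. For $u\in C^1$ with mean zero, put $\gamma(u)=-\int fk_0\,dV/\int k_1\,dV$, where the $k_i$ are evaluated at $|\nabla u|^2$. Let $Tu$ be the solution with mean zero of $\Box(Tu)=fk_0+\gamma(u)k_1$. The map $T$ is continuous and compact in $C^1$.

Suppose that $u=tTu$ with $0\le t\le1$. Then $\|\Box u\|_{L^1}\le2\sup k_0$, so $\|u\|_{L^1}$ is bounded by Green's formula. Since $\gamma(u)$ is bounded, we also have $|\Box u|\le C(1+|\nabla u|)$. The $L^p$ estimate and interpolation then bound $\|u\|_{W^{2,p}}$ independently of $t$. The Leray-Schauder theorem gives a fixed point of $T$.
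\end{proof}

For real numbers $f,\gamma$ put $a=fa_0+\gamma a_1$ and $k=fk_0+\gamma k_1$. With $a'=\partial a/\partial w$, consider the quadratic polynomial
\begin{equation}\label{Phi}
\Phi(\sigma,\tau)=2(1+q)k^2-2\sigma^2-2q\tau^2+2s(\sigma+\tau)(k-\tau)+2ak+2wa'(\sigma+\tau).
\end{equation}

\begin{lemma}\label{algebra}
For all $w\ge0$ and all real $f,\gamma,\sigma,\tau$,
$$\Phi(\sigma,\tau)\le-f^2\cos\theta-\gamma f-\frac{\gamma^2}4 .$$
\end{lemma}
\noindent
This is verified in the Appendix. For $f\in BV(M)$ we denote by $Df$ its gradient measure, normalized so that $Df=\nabla f\,dV$ for smooth $f$.

\begin{proposition}\label{integral}
Let $f\in BV(M)$ satisfy $|f|\le1$, put $\bar f=\int f\,dV$, and let $(u,\gamma)$ solve \eqref{aux}. Then
\begin{equation}\label{key}
\int_M\big(\Ric(\nabla u,\nabla u)+f^2\cos\theta+\mathcal R\big)dV+\gamma\bar f+\frac{\gamma^2}4\le\int_M\sin\theta\,|Df| ,
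\end{equation}
where $\mathcal R\ge0$. At a point with $\nabla u\ne0$ and $\mathcal R=0$, both $S^+$ and $S^-$ vanish on the orthogonal complement of $\nabla u$ and $J\nabla u$.
\end{proposition}
\begin{proof}
Evaluate the weights at $w=|\nabla u|^2$ and put
$$\mathcal D=\dv(Y^-+qY^++\gamma a_1\nabla u)+f\dv(a_0\nabla u).$$
By Lemma \ref{bochner}, $\mathcal D$ involves no third derivatives of $u$. It is a polynomial of degree two in $\nabla^2u$, with coefficients continuous in $\nabla u$. Approximating $u$ in $W^{2,p}$ by smooth functions and using \eqref{theta}, we get
\begin{equation}\label{intD}
\int_M\mathcal D\,dV=-\int_Ma_0\langle\nabla u,Df\rangle\ge-\int_M\sin\theta\,|Df| .
\end{equation}

We now compute $\mathcal D$ at almost every point. Write $\nabla u=\sqrt w\,N$ with $|N|=1$, where $N$ is arbitrary if $w=0$. Let $E$ be the span of $N$ and $JN$. We have
$$S^-N=\sigma N+\sigma'JN+\zeta^-,\qquad S^+N=\tau N+\zeta^+,\qquad\zeta^\pm\in E^\perp .$$
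Let $S^\pm_\perp$ be the restriction of the bilinear form $S^\pm$ to $E^\perp$. Then
$$|S^-|^2=2\sigma^2+2\sigma'^2+4|\zeta^-|^2+|S^-_\perp|^2,\qquad|S^+|^2=2\tau^2+4|\zeta^+|^2+|S^+_\perp|^2 .$$
By \eqref{aux} we have $\Box u=k$. Since $\nabla w=2\sqrt w\,SN$ and $Y^+=\sqrt w\,((k-\tau)N-\zeta^+)$,
\begin{align*}
\langle\nabla q,Y^+\rangle&=2s\big((\sigma+\tau)(k-\tau)-\langle\zeta^-+\zeta^+,\zeta^+\rangle\big),\\
\dv(a_i\nabla u)&=2a_ik+2wa_i'(\sigma+\tau).
\end{align*}
Lemma \ref{bochner} therefore gives $\mathcal D=\Phi(\sigma,\tau)-\Ric(\nabla u,\nabla u)-\mathcal R$, where
$$\mathcal R=2\sigma'^2+4|\zeta^-|^2+2s\langle\zeta^-,\zeta^+\rangle+(4q+2s)|\zeta^+|^2+|S^-_\perp|^2+q|S^+_\perp|^2 .$$
Since $0\le s\le2/3$, this form is non-negative. For $w>0$ we have $q,s>0$, and it is positive definite in $(\sigma',\zeta^\pm,S^\pm_\perp)$. Now \eqref{key} follows from Lemma \ref{algebra} and \eqref{intD}.
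\end{proof}

\begin{proof}[Proof of Theorem \ref{bobkov}]
We have $\Ric(\nabla u,\nabla u)\ge w\ge1-\cos\theta$ and $\gamma\bar f+\gamma^2/4\ge-\bar f^2$. So \eqref{key} implies
\begin{equation}\label{BV}
1-\bar f^2\le\int_M(1-f^2)\cos\theta\,dV+\int_M\sin\theta\,|Df| .
\end{equation}
For Lipschitz $f$, the pointwise Cauchy-Schwarz inequality gives \eqref{bob}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cheeger}]
Let $\Omega$ be a set of finite perimeter with volume fraction $v$. Taking $f=2\chi_\Omega-1$ in \eqref{BV}, we obtain
\begin{equation}\label{profile}
\frac{\Area(\partial\Omega)}{\Vol(M)}\ge2v(1-v)\ge\min\{v,1-v\}.
\end{equation}
Hence $h(M)\ge1$. If $M=\CP^1\times M'$, then the product of a hemisphere with $M'$ shows that $h(M)=1$.

Conversely, suppose that $h(M)=1$. By \eqref{profile}, the volume fractions of a minimizing sequence tend to $1/2$. By compactness in $BV$ and \eqref{BV}, there is $f$ with $f^2=1$, $\bar f=0$ and $\int|Df|=1$. For this $f$ the left side of \eqref{key} is at least $1$, and the right side is at most $1$. It follows that $\gamma=0$, that $w\ge1$ on $\supp|Df|$, and that
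$$\mathcal R=0,\qquad\Ric(\nabla u,\nabla u)=w\qquad\text{almost everywhere.}$$

On the open set $W=\{w>0\}$, let $\Pi$ be the orthogonal projection onto $E$. It belongs to $W^{1,p}_{loc}$. Since $\mathcal R=0$, the image of $S$ lies in $E$, and $S^+=(\Box u)\Pi$. In particular $\nabla_XN$ and $\nabla_X(JN)$ lie in $E$ for every vector $X$. So $\Pi$ is parallel on $W$.

Near a zero of $w$ we have $w<1$ and $Df=0$. There $f$ is a constant $\pm1$, so $u$ is smooth by \eqref{aux}, and $\Box u\ne0$. Consequently $W$ is dense, and $S^+/\Box u$ extends $\Pi$ smoothly across $M\setminus W$. Thus $E$ extends to a parallel $J$-invariant plane field on $M$.

By Kobayashi's theorem \cite{Kobayashi}, $M$ is simply connected. The de Rham theorem gives a K\"ahler splitting $M=\Sigma\times M'$ with $T\Sigma=E$. The Gauss curvature of $\Sigma$ equals $\Ric(N,N)=1$ on a dense set, so $\Sigma$ is the unit sphere.
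\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{algebra}]
The part of \eqref{Phi} of degree two in $(\sigma,\tau)$ is $-2\sigma^2-2s\sigma\tau-2(q+s)\tau^2$. Since $s^2\le4(q+s)$, the polynomial $\Phi$ is concave. It therefore suffices to evaluate $\Phi$ at a critical point. The critical point equations are equivalent to
\begin{equation}\label{crit}
2\sigma=s(k-\tau)+wa',\qquad2\sigma=2q\tau+s(\sigma+\tau).
\end{equation}
If in addition
\begin{equation}\label{critk}
2k+2q(k-\tau)+2\sigma+a=0,
\end{equation}
then the derivative of \eqref{Phi} with respect to $k$ vanishes as well. The value of a quadratic polynomial without constant term at a critical point is half the value of its linear part. So in this case
\begin{equation}\label{value}
\Phi(\sigma,\tau)=ak+wa'(\sigma+\tau).
\end{equation}
The equations \eqref{crit} and \eqref{critk} are linear in $(a,a',k,\sigma,\tau)$. We solve them for $(a_i,k_i)$ by $(\sigma_i,\tau_i)$, $i=0,1$, and then take $(\sigma,\tau)=f(\sigma_0,\tau_0)+\gamma(\sigma_1,\tau_1)$.

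For $w\le1$ we have $wa_0'=w/(2c)$ and $wa_1'=-w/(2c^3)$. We take
$$\sigma_0=\frac w{4c},\qquad\tau_0=k_0,\qquad(\sigma_1,\tau_1)=-\frac{(\sigma_0,\tau_0)}{4-w}.$$
Then
$$\sigma_0+\tau_0=\frac c2,\qquad\sigma_1+\tau_1=-\frac c{2(4-w)},\qquad k_1-\tau_1=\frac{3c}{2(4-w)},$$
and \eqref{crit} and \eqref{critk} follow from $c^2=2-w$. The value \eqref{value} is
$$-f^2(1-w)-\gamma f-\frac{\gamma^2}{4-w}.$$

For $w\ge1$ we have $q+s=1$, $wa_0'=1/(2\rho)$ and $wa_1'=-\rho/2$. The equations \eqref{crit} and \eqref{critk} hold with
$$\sigma_0=\tau_0=\frac1{4\rho},\qquad\sigma_1=\tau_1=-\frac\rho4+\frac1{6\rho}.$$
The value \eqref{value} is $-\gamma f-\gamma^2/3$.

In both cases the maximum of $\Phi$ is at most $-f^2\cos\theta-\gamma f-\gamma^2/4$.
\end{proof}

\end{document}
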